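\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bd}{\bar{\mathfrak{d}}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\br}{\bar{\mathfrak{r}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
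\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Compact hamiltonian spaces of Manin pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(D,G)$ be a group pair integrating an arbitrary Manin pair, and let $G$ act on a compact manifold with a $D/G$-valued moment map. We prove that the noncompact simple subgroups of $G$ act trivially. If the space is nondegenerate, then $G$ preserves a volume, and the Manin pair reduces to a direct sum. One summand has a metabelian Lagrangian subalgebra. The others are the pairs of the ordinary, Lu--Weinstein and group-valued moment map theories of compact groups. We deduce a convexity theorem which requires neither compactness of $G$ nor properness of the action. We also show that a noncompact simple Lie group has no nontrivial Poisson action on a closed symplectic manifold with finite fundamental group, whatever its Poisson Lie structure.
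\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find out which moment map theories can occur on a compact manifold. For a compact simple Lie group $K$ there are three classical ones. The moment map may take values in $\fk^*$, in the dual Poisson Lie group $K^{\C}/K$ as in the theory of Lu and Weinstein \cite{Lu}, or in $K$ itself \cite{AMM}. Alekseev and Kosmann-Schwarzbach \cite{AKS} showed that these are instances of one construction, which attaches a theory with target $D/G$ to every group pair $(D,G)$ integrating a Manin pair $(\fd,\fg)$. The construction was recast in the language of Dirac structures in \cite{BC}, \cite{BIS}; see \cite{MT} for a recent account. It applies to the double of every Lie quasi-bialgebra, and so it produces a very large family of theories.

One motivation of \cite{AKS} was that the three classical theories have their main global properties in common. They have invariant volumes \cite{AMW}, \cite{ABM} and convexity theorems \cite{Ki}, \cite{FR}, \cite{A}, \cite{AMM}, \cite{M}. Zung \cite{Z} placed these convexity theorems in the setting of proper groupoids. For a general Manin pair, however, the group $G$ is not compact, its action is not proper, and it preserves neither the bivector nor any obvious volume. Two questions remain. Does the general construction allow new nonabelian symmetries of compact manifolds? Which of the classical properties survive?

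For ordinary symplectic actions on a compact manifold, the restrictions on the group are well known. The $L^2$ product of hamiltonians is an invariant inner product on the derived algebra, and so noncompact simple groups cannot act. See Delzant \cite{De}, and also \cite{ZB}, \cite{Gu}. This argument needs hamiltonian functions and an invariant measure, and a $D/G$-valued moment map supplies neither. Indeed, nonabelian solvable groups do act on compact spaces $D/G$ with no invariant volume.

We answer both questions for compact spaces, with no hypothesis on the Manin pair. A noncompact simple subgroup of $G$ acts trivially on every compact hamiltonian space (Theorem \ref{simple}). On a nondegenerate one, $G$ preserves a volume (Theorem \ref{volume}), and Delzant's conclusion holds (Theorem \ref{derived}). The Manin pair then reduces to a direct sum of pairs of the three classical types and of a pair with a metabelian Lagrangian subalgebra (Theorem \ref{split}). Thus, up to a metabelian factor and a twist by an automorphism, the three theories which motivated \cite{AKS} are the only ones that occur on compact nondegenerate spaces. The moment map of the semisimple part has the convexity property (Theorem \ref{convex}). We do not treat localization formulas.

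The main tool is an element $\lambda\in\fg$ dual to the modular character of $\fg$. Its role is similar to that of Kempf's optimal one-parameter subgroup \cite{Ke}, although our groups need not be algebraic or reductive. We show that the flow of $\lambda$ can contract volumes on a compact nondegenerate space only by a bounded factor. Recurrence then forces the modular character to disappear from the reduced Manin pair.

Section 2 fixes the notation and introduces the reduced Manin pair and the Liouville density. In Section 3 we study bounded orbits in $D/G$. Section 4 contains the structure theorems for nondegenerate spaces, and Section 5 the convexity theorem. In Section 6 we turn to Poisson actions of Poisson Lie groups, where no moment map is given. We show that the invariant volume and the restriction on the derived algebra persist on closed symplectic manifolds with finite fundamental group (Theorem \ref{poisson}). Examples along the way show that the hypotheses are needed.

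\section{Hamiltonian spaces}

In this section we recall the definitions of \cite{AKS} and make two constructions. Lie algebras are real and finite-dimensional, and manifolds have no boundary. The standard facts on Lie algebras that we use can be found in \cite{Bo}.

\subsection{Definitions} \label{defs}

A Manin pair $(\fd,\fg)$ consists of a Lie algebra $\fd$ of dimension $2n$, with an invariant nondegenerate symmetric form $(~|~)$, and a Lagrangian subalgebra $\fg=\fg^\perp$. A group pair $(D,G)$ consists of a connected Lie group $D$ and a closed connected subgroup $G$ with these Lie algebras. We write $aw$ for the adjoint action of $a\in D$ on a tensor $w$.

An isotropic complement $\fh$ of $\fg$ determines an isomorphism $j:\fg^*\to\fh$ and a projection $p^{\fh}:\fd\to\fg$. It also determines a cobracket and a trivector,
\[
F(x)(\xi,\eta)=(x\,|\,[j\xi,j\eta]),\qquad \varphi(\xi,\eta,\zeta)=([j\xi,j\eta]\,|\,j\zeta).
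\]
Any other isotropic complement $\fh'$ is the image of $j+t$, for a skew-symmetric map $t:\fg^*\to\fg$ called the twist.

Let $G$ act on $M$. We set $x_M(m)=\frac{d}{dt}\exp(-tx)m|_{t=0}$ and write $\rho:\fg\to T_mM$ for the map $x\mapsto x_M(m)$. The Lie algebra of all the vector fields $x_M$ is denoted by $\fg_M$. A quasi-Poisson structure is a bivector $P^{\fh}$ with
\[
\tfrac12[P^{\fh},P^{\fh}]=\varphi_M,\qquad \cL_{x_M}P^{\fh}=-F(x)_M .
\]
The bivector $P^{\fh'}=P^{\fh}-t_M$ satisfies the same conditions for $\fh'$ \cite[\S4.1]{AKS}. With the convention $P^\sharp\alpha=P(\,\cdot\,,\alpha)$, we have
\begin{equation} \label{twist}
(P^{\fh'})^\sharp=(P^{\fh})^\sharp+\rho\, t\,\rho^* .
\end{equation}
Since $G$ is connected, the condition on $\cL_{x_M}P^{\fh}$ integrates to
\begin{equation} \label{equiv}
g_*P^{\fh}=P^{g\fh},\qquad g\in G .
\end{equation}

Let $\mu:M\to D/G$ be equivariant. A {\it lift} at $m$ is an element $s\in D$ with $sG=\mu(m)$. The Lagrangian subalgebra $\fl_m=s\fg$ does not depend on the lift. For $y\in\fl_m$, a local smooth lift defines a covector
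\[
\alpha_y=(y\,|\,ds\,s^{-1})\in T_m^*M,
\]
which is also independent of the choice. By equivariance,
\begin{equation} \label{rhoalpha}
\rho^*\alpha_y=-\xi\qquad\text{if } y=x+j\xi,\ x\in\fg .
\end{equation}
The complement $\fh$ is {\it admissible} at $m$ if it is transverse to $\fl_m$. Admissible complements exist at each point \cite[\S3.4]{AKS}.

\begin{definition}
The space $M$ is {\it hamiltonian}, with moment map $\mu$, if
\begin{equation} \label{moment}
(P^{\fh})^\sharp\alpha_y=(p^{\fh}y)_M\qquad\text{for all } m\in M,\ y\in\fl_m .
\end{equation}
It is {\it nondegenerate} if $P^{\fh}_m$ is nondegenerate whenever $\fh$ is admissible at $m$.
\end{definition}

By \eqref{twist} and \eqref{rhoalpha}, condition \eqref{moment} does not depend on $\fh$. For admissible $\fh$ it is the moment map condition of \cite[\S5.1]{AKS}, where these spaces are called quasi-hamiltonian. The identity map makes $D/G$ a hamiltonian space.

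\begin{remark} \label{nonclosed}
In Section 6 we need a variant in which $G$ need not be closed. Let $G$ be any connected Lie group with a homomorphism to $D$ integrating $\fg\subset\fd$. Let $\mu$ be given by a smooth map $s:M\to D$ with $g\,s(m)\in s(gm)G$. The lifts at $m$ are then the elements of $s(m)G$. All the proofs up to the end of Section \ref{secderived} apply to this case without change.
\end{remark}

\subsection{The reduced Manin pair}

From now on, until the end of Section 5, $M$ is a compact hamiltonian space. Let $Q\subset D$ be the closed subgroup generated by all lifts at all points of $M$. It contains $G$ and may be disconnected. Its Lie algebra $\fq$ contains $\fg$, so $\fq^\perp\subset\fg$, and $\fq^\perp$ is $Q$-invariant. We call
\[
\bd=\fq/\fq^\perp,\qquad \bg=\fg/\fq^\perp
\]
the {\it reduced Manin pair}. The group $Q$ acts on $\bd$ by orthogonal automorphisms.

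\begin{proposition} \label{trivial}
The ideal $\fq^\perp$ acts trivially on $M$.
\end{proposition}

\begin{proof}
An element $x\in\fq^\perp$ lies in $\fg$ and in every $\fl_m$. Since $ds\,s^{-1}$ takes values in $\fq$, we have $\alpha_x=0$. Hence $x_M=0$ by \eqref{moment}.
\end{proof}

The image of $\fh\cap\fq$ is an isotropic complement of $\bg$ in $\bd$, and its cobracket and trivector are the images of $F$ and $\varphi$. Condition \eqref{moment} descends as well. Thus $M$ is a hamiltonian space for the reduced pair, with target $Q/G$.

Compactness restricts $Q$ in the following way. There is a compact set $C\subset Q$ which contains a lift at every point. If $s$ is a lift at $m$, then $gs$ is a lift at $gm$. Therefore
\begin{equation} \label{bounded}
Gs\subset CG\qquad\text{for every lift } s .
\end{equation}

\begin{lemma} \label{growth}
Let $V$ be a finite-dimensional representation of $Q$, and let $\Phi:Q\to(0,\infty)$ be continuous with $\Phi(ab)\le\Phi(a)\Phi(b)$. Then the subspace
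\[
V_\Phi=\{w\in V:\ \textstyle\sup_{g\in G}\|gw\|/\Phi(g)<\infty\}
\]
is $Q$-invariant.
\end{lemma}

\begin{proof}
Let $w\in V_\Phi$ and let $s$ be a lift. For $g\in G$, write $gs=cg'$ with $c\in C$ and $g'\in G$. With constants independent of $g$,
\[
\|gsw\|\le c_1\|g'w\|\le c_2\,\Phi(c^{-1}gs)\le c_3\,\Phi(g).
\]
So $sV_\Phi\subset V_\Phi$, and equality holds by dimension. The stabilizer of $V_\Phi$ is a closed subgroup containing all lifts, hence it is $Q$.
\end{proof}

\subsection{The Liouville density}

Fix a basis vector $v_0$ of $\bigwedge^n\fg$, and define the modular character by $gv_0=\chi(g)v_0$. Suppose that $M$ is nondegenerate. For $\fh$ admissible at $m$ and $0\neq v\in\bigwedge^n\fl_m$, write $p^{\fh}v=c^{\fh}(v)v_0$, and define a positive density on $T_mM$ by
\[
\nu_m(v)=|c^{\fh}(v)|^{1/2}\,\big|\det(P^{\fh}_m)^\sharp\big|^{-1/2}.
\]
For the pair $(G\times G,G)$, a construction of this kind is given in \cite{AMW}, \cite{ABM}.

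\begin{proposition} \label{liouville}
The density $\nu_m(v)$ is independent of $\fh$. It is homogeneous of degree $\frac12$ in $v$, and
\[
\nu_{gm}(gv)=\chi(g)^{1/2}\,g_*\nu_m(v),\qquad g\in G.
\]
\end{proposition}

\begin{proof}
Let $P$ and $P'$ correspond to two admissible complements $\fh$ and $\fh'$. By \eqref{twist},
\[
\det P'^\sharp/\det P^\sharp=\det\big(1_{\fg}+t\rho^*(P^\sharp)^{-1}\rho\big).
\]
Let $y=x+j\xi\in\fl_m$. By \eqref{moment} and \eqref{rhoalpha}, the operator on the right sends $x=p^{\fh}y$ to $x-t\xi=p^{\fh'}y$. Its determinant is therefore $c^{\fh'}(v)/c^{\fh}(v)$, which proves independence. To compute $\nu_{gm}(gv)$, use the complement $g\fh$. Then $c^{g\fh}(gv)=\chi(g)c^{\fh}(v)$, and the formula follows from \eqref{equiv}.
\end{proof}

\section{Bounded orbits}

In this section $M$ may be degenerate. We apply Lemma \ref{growth} to a function $\Phi$ adapted to the modular character.

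\subsection{The element dual to the modular character}

Let $\fr$ be the radical of $\fg$, and let $\fc$ be any Cartan subalgebra of $\fg$. The Fitting decomposition of $\fr$ under $\fc$ gives $\fg=(\fc\cap\fr)+[\fg,\fg]$.

Let $V_1,\dots,V_N$ be the composition factors of the $\fg$-module $\fd$, and let $b_i(x)=\tr(x|V_i)/\dim V_i$. Since $\fg$ is a submodule, the differential $\dot\chi$ of $\chi$ is a linear combination of the $b_i$. The image of the map $x\mapsto\sum_i(\dim V_i)\,b_i(x)\,b_i$ is the span of the $b_i$, and all the $b_i$ vanish on $[\fg,\fg]$. So we can choose $\lambda\in\fc\cap\fr$ such that
\begin{equation} \label{lambda}
\dot\chi(x)=\sum_i b_i(\lambda)\tr(x|V_i),\qquad x\in\fg .
\end{equation}
The ideal $[\fg,\fr]$ annihilates simple modules. By Schur's lemma, all the eigenvalues of $\lambda$ on $V_i$ have real part $b_i(\lambda)$.

For $x\in\fg$, let $x_1\ge\dots\ge x_{2n}$ be the real parts of the eigenvalues of $\ad_x$ on $\fd$. Their sum is zero. Set $|x|^2=\sum_k x_k^2$. Choose a Euclidean norm on $\fd$, and define
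\[
\Phi(a)=\prod_{k=1}^{2n-1}\big\|{\textstyle\bigwedge^k}\Ad_a\big\|^{\lambda_k-\lambda_{k+1}},\qquad a\in D,
\]
using operator norms. This function is continuous and submultiplicative.

\begin{lemma} \label{Phi}
For $g\in G$ and $x\in\fg$,
\[
\chi(g)\le\Phi(g),\qquad \lim_{t\to+\infty}t^{-1}\log\Phi(\exp tx)\le|\lambda|\,|x| .
\]
\end{lemma}

\begin{proof}
Integrate \eqref{lambda} and sum by parts, using $\det\Ad_g=1$. This gives
\[
\log\chi(g)=\sum_{k=1}^{2n-1}(\lambda_k-\lambda_{k+1})\sum_{i:\ b_i(\lambda)\ge\lambda_k}\log\det(g|V_i).
\]
When $\lambda_k>\lambda_{k+1}$, the modules in the inner sum have total dimension $k$. The product of their determinants is then an eigenvalue of $\bigwedge^k\Ad_g$, and is bounded by its norm. This proves the first inequality. By the spectral radius formula, the limit equals
\[
\sum_k(\lambda_k-\lambda_{k+1})(x_1+\dots+x_k)=\sum_k\lambda_kx_k ,
\]
and the second inequality is that of Cauchy and Schwarz.
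\end{proof}

\subsection{The weights of the reduced pair}

Since $\fc$ is nilpotent, each finite-dimensional real $\fc$-module decomposes as $V=\bigoplus_{\beta\in\fc^*}V_\beta$. Here $V_\beta$ is the sum of the generalized weight spaces whose weights have real part $\beta$. We call $\beta$ a {\it weight} of $V$ if $V_\beta\ne0$. The decomposition is compatible with submodules, quotients and tensor products, and $\fd_\beta$ is dual to $\fd_{-\beta}$.

The form
\[
\langle x,y\rangle=\sum_\beta(\dim\fd_\beta)\,\beta(x)\beta(y)
\]
on $\fc$ is positive semi-definite, and $\langle x,x\rangle=|x|^2$. All the weights of $V_i$ take the value $b_i(\lambda)$ on $\lambda$. Hence \eqref{lambda} says that $\dot\chi=\langle\lambda,\cdot\,\rangle$ on $\fc$.

Let $\bd_0$ be the zero weight space of $\bd$, and let $\bd_\pm$ be the sum of the $\bd_\beta$ with $\pm\beta(\lambda)>0$.

\begin{proposition} \label{grading}
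We have $\bd=\bd_-\oplus\bd_0\oplus\bd_+$ and $\bd_+\subset\bg\subset\bd_0\oplus\bd_+$.
\end{proposition}

\begin{proof}
Let $W=(\bigwedge^n\fd)_\Phi$. It is $Q$-invariant by Lemma \ref{growth}, and it contains $v_0$ by Lemma \ref{Phi}. If $0\ne w\in W_\gamma$ and $x\in\fc$, then $\|\exp(tx)w\|$ has exponential growth rate $\gamma(x)$. So Lemma \ref{Phi} gives
\begin{equation} \label{ball}
\gamma(x)\le|\lambda|\,|x|\qquad\text{for every weight $\gamma$ of $W$ and every } x\in\fc .
\end{equation}

Let $\beta\neq0$ be a weight of $\fq$ with $\beta(\lambda)\ge0$. We claim that $\fq_\beta\subset\fg$. Since $\beta$ vanishes on the kernel of $\langle~,~\rangle$, we can write $\beta=\langle z,\cdot\,\rangle$ with $|z|>0$. Then
\[
|\lambda+z|^2=|\lambda|^2+2\beta(\lambda)+|z|^2>|\lambda|^2 .
\]
Taking $x=\lambda+z$ in \eqref{ball}, we see that $\dot\chi+\beta=\langle\lambda+z,\cdot\,\rangle$ is not a weight of $W$. Hence every $X\in\fq_\beta$ annihilates $v_0$, and so normalizes $\fg$. Choose $x\in\fc$ with $\beta(x)\ne0$. Then $\ad_x$ is invertible on $\fd_\beta$ and on $\fg_\beta$, and $[x,X]\in\fg_\beta$. Therefore $X\in\fg$, as claimed.

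In particular, $\bd_+\subset\bg$. If $\beta\ne0$ and $\beta(\lambda)=0$, the mutually dual spaces $\bd_\beta$ and $\bd_{-\beta}$ both lie in the isotropic subspace $\bg$, so they vanish. Finally, $\bg\subset\bd_+^\perp=\bd_0\oplus\bd_+$.
\end{proof}

\subsection{Noncompact simple subgroups}

\begin{theorem} \label{simple}
Let $M$ be a compact hamiltonian space of any group pair $(D,G)$. Then every noncompact simple subalgebra of $\fg$ acts trivially on $M$.
\end{theorem}

\begin{proof}
Such a subalgebra $\fs$ contains an $\mathfrak{sl}_2$-triple $(e,h,f)$. Since $\ad_h$ is semisimple on $\fg$, we may choose the Cartan subalgebra $\fc$ to contain $h$. Consider the $\fc$-module $\fg/(\fr+\fq^\perp)$. Its weights vanish on $\lambda$, because $\lambda\in\fr$. It is a quotient of $\bg$, so its only weight is zero, by Proposition \ref{grading}. Since $[h,e]=2e$, it follows that $e\in\fr+\fq^\perp$. Hence $\fs\subset\fr+\fq^\perp$. As $\fs$ is perfect and $\fr$ is solvable, $\fs\subset\fq^\perp$. Now apply Proposition \ref{trivial}.
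\end{proof}

The inclusion $\fs\subset\fq^\perp$ was deduced from \eqref{bounded} alone. So the same proof shows that $\fs$ fixes every point of $D/G$ whose $G$-orbit is relatively compact. It is the orbit of the whole group $G$ that matters here.

\begin{example}
Let $H=SL_3(\R)$ and $D=H\times H$, with the difference of the two Killing forms. Let $L\subset H$ be the stabilizer of a line, with unipotent radical $U$. Let $G$ be the identity component of $\{(a,b)\in L\times L: a^{-1}b\in U\}$. Then $(D,G)$ is a group pair. The orbit of the base point of $D/G$ under the diagonal copy of $H$ is a $2$-sphere. The diagonal subgroup $SL_2(\R)\subset G$ preserves this sphere and acts on it nontrivially.
\end{example}

\section{The structure of nondegenerate spaces}

We now assume that the compact hamiltonian space $M$ is nondegenerate.

\subsection{The invariant volume}

\begin{theorem} \label{volume}
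The group $G$ preserves a smooth positive density on $M$. The Lie algebra $\bg$ is unimodular.
\end{theorem}

\begin{proof}
Let $k=\dim\bd_+$. Choose a Euclidean norm on $\bigwedge^k\bd$ and a unit vector $u$ spanning $\bigwedge^k\bd_+$. For $s\in Q$, let $\delta(s)=|\det(s|\fq^\perp)|$. By Proposition \ref{grading}, $G$ preserves $\bd_+$, and $\fc$ acts on $\bg/\bd_+$ with trace zero. Since $\fg=\fc+[\fg,\fg]$, it follows that
\begin{equation} \label{gu}
gu=\chi(g)\delta(g)^{-1}u,\qquad g\in G .
\end{equation}
For a lift $s$ at $m$, set
\[
\nu_m=\big(\delta(s)\|su\|\big)^{-1/2}\,\nu_m(sv_0).
\]
By \eqref{gu}, this does not depend on $s$. It defines a smooth positive density $\nu$ on $M$. Using the lift $gs$ at $gm$ and Proposition \ref{liouville}, we obtain
\begin{equation} \label{jacobian}
g^*\nu=J(g,\cdot\,)\,\nu,\qquad J(g,m)^2=\frac{\|gu\|\,\|su\|}{\|gsu\|}.
\end{equation}

Let $a_t=\exp(t\lambda)$ and $\kappa=\tr(\lambda|\bd_+)$. The vector $u$ is an eigenvector of $\lambda$ with eigenvalue $\kappa$. Its span has an invariant complement on which all eigenvalues have real part less than $\kappa$. Hence there is a linear form $\pi$ such that
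\[
e^{-\kappa t}a_tw\longrightarrow\pi(w)u\qquad(t\to+\infty),
\]
uniformly on the unit sphere of $\bigwedge^k\bd$. By \eqref{jacobian}, there is a constant $c>0$ with
\begin{equation} \label{lower}
J(a_t,m)\ge c\qquad\text{for all } t\ge0,\ m\in M .
\end{equation}
Moreover, $J(a_t,m)\to\infty$ on the set $Z$ where $\pi(su)=0$. Since $\int_MJ(a_t,\cdot\,)\,\nu$ is finite and independent of $t$, Fatou's lemma shows that $Z$ has measure zero.

Consider the continuous equivariant map $E:M\to\mathbb P(\bigwedge^k\bd)$, $m\mapsto[su]$. We claim that $E$ is constant, equal to $[u]$. Otherwise the open set where $E\neq[u]$ contains a compact set $B$ of positive measure which is disjoint from $Z$. Each set $E(a_tB)$ is compact and does not contain $[u]$, while these sets converge uniformly to $[u]$ as $t\to+\infty$. We can therefore choose $0<t_1<t_2<\cdots$ such that the sets $a_{t_i}B$ are pairwise disjoint. By \eqref{lower}, each has measure at least $c\,\nu(B)$. This contradicts the finiteness of $\nu(M)$.

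Thus all lifts preserve $\bd_+$, and so does $Q$. Hence $\bd_+$ is an ideal of $\bd$, and so is its orthogonal $\bd_0\oplus\bd_+$. The latter contains the image of $\lambda$, so it contains $[\lambda,\bd_-]=\bd_-$. Therefore $\bd_-=0$, and $\bd_+=0$ by duality. So $k=0$ and $J=1$. Finally, \eqref{gu} gives $\chi=\delta$ on $G$, which means that $\bg$ is unimodular.
\end{proof}

\subsection{The derived algebra} \label{secderived}

Let $\bar n=\dim\bg$, and let $W'\subset\bigwedge^{\bar n}\bd$ be the subspace of vectors with bounded $G$-orbit. It is $Q$-invariant, by Lemma \ref{growth} with $\Phi=1$. By Theorem \ref{volume}, it contains the line $\bigwedge^{\bar n}\bg$. The image of $G$ in $GL(W')$ is bounded, so it preserves an inner product. Let
\[
\fp=\ker\big(\bd\to\End W'\big).
\]
This is a $Q$-invariant ideal of $\bd$, and it normalizes $\bg$.

\begin{theorem} \label{derived}
The Lie algebras $[\bg,\bg]$ and $[\fg_M,\fg_M]$ carry $G$-invariant inner products.
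\end{theorem}

\begin{proof}
The $G$-module $\bd/\fp$ embeds in $\End W'$, so it has an invariant inner product. So does its dual $\fp^\perp$. Since $\fp$ normalizes $\bg$,
\[
(\fp\,|\,[\bg,\bg])=([\fp,\bg]\,|\,\bg)=0 .
\]
Hence $[\bg,\bg]\subset\fp^\perp$. By Proposition \ref{trivial}, $[\fg_M,\fg_M]$ is a quotient of $[\bg,\bg]$.
\end{proof}

\begin{example}
Both theorems fail for degenerate spaces. Let $D=SL_2(\C)$ and let $G=AN$ be the Iwasawa subgroup. The hamiltonian space $D/G\cong SU(2)$ is compact. It has no invariant volume, since it maps equivariantly onto the Riemann sphere, on which $N$ acts by translations. The action is faithful, and $A$ dilates $[\fg,\fg]$.
\end{example}

\begin{example}
One cannot replace $[\fg_M,\fg_M]$ by $\fg_M$. Let $G$ be the group of orientation-preserving motions of the plane, and let $\Lambda$ be a lattice in the line of $\fg^*$ which annihilates $[\fg,\fg]$. Then $\Lambda$ is central in $T^*G$. For $D=T^*G/\Lambda$, the generic orbits in $D/G=\fg^*/\Lambda$ are symplectic $2$-tori, on which $\fg$ acts faithfully.
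\end{example}

\subsection{The splitting theorem} \label{secsplit}

For a compact simple Lie algebra $\fk$, we call
\[
\text{(I)}\ \ (\fk\ltimes\fk^*,\fk),\qquad \text{(II)}\ \ (\fk^{\C},\fk),\qquad \text{(III)}\ \ (\fk\oplus\fk,\fk)
\]
the {\it classical} Manin pairs. The bilinear forms are, respectively, the canonical pairing, the imaginary part of an invariant inner product, and the difference of two copies of such an inner product. In (III), $\fk$ is embedded diagonally. These pairs give the three theories recalled in the introduction.

\begin{theorem} \label{split}
The reduced Manin pair of a compact nondegenerate hamiltonian space is an orthogonal direct sum
\[
(\bd,\bg)=(\fd_K,\fk)\oplus(\fd_R,\br),
\]
where $\fd_K$ and $\fd_R$ are $Q$-invariant ideals, $(\fd_K,\fk)$ is a direct sum of classical Manin pairs, and $[\br,\br]$ is abelian. If $\fg$ is perfect, then $\fd_R=0$.
\end{theorem}

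\begin{proof}
Let $\br$ be the radical of $\bg$, and let $\fk=\bigoplus\fk_i$ be a Levi subalgebra with simple factors $\fk_i$. By Theorem \ref{derived}, $\fk$ is compact. The elements of $[\bg,\br]$ act on $[\bg,\bg]$ by operators which are both nilpotent and skew-symmetric, so they act by zero. Thus $[\br,\br]$ is abelian, and $[\fk,\br]=[\fk,[\fk,\br]]=0$.

As a $\fk$-module, $\bd\cong\bg\oplus\bg^*$. Its isotypic decomposition is an orthogonal sum $\bd=\fd_R\oplus\bigoplus\fd_i$, where $\fd_R$ is the centralizer of $\fk$, and $\fd_i\supset\fk_i$ is a sum of two copies of the module $\fk_i$. For $i\ne j$, the simple module $\fk_i\otimes\fk_j$ does not occur in $\bd$, so $[\fd_i,\fd_j]=0$. An element $z\in\fd_R$ preserves $\fd_i$ and annihilates $\fk_i$. The form $([z,\cdot\,]\,|\,\cdot\,)$ therefore descends to an invariant skew-symmetric form on $\fd_i/\fk_i\cong\fk_i^*$, which must vanish. So the summands commute with each other, and they are ideals by invariance of $(~|~)$. Set $\fd_K=\bigoplus\fd_i$.

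Choose a $\fk_i$-invariant isotropic complement $\fm_i$ of $\fk_i$ in $\fd_i$. Then $[\fm_i,\fm_i]$ is orthogonal to $\fk_i$, so it lies in $\fk_i$. This bracket is given by an invariant element of $\bigwedge^3\fk_i$, that is, by a multiple of the Cartan trivector. After rescaling, $\fd_i\cong\fk_i\otimes\R[\varepsilon]/(\varepsilon^2-c)$ with $c=0$, $-1$ or $1$. These are the cases (I), (II) and (III).

It remains to prove $Q$-invariance. The ideal $\fp\cap\fd_K$ normalizes $\fk$, so it lies in $\fk$. But $\fk$ contains no nonzero ideal of $\fd_K$. Hence $[\fp,\fd_K]=0$, and $\fp\subset\fd_R$. Thus
\[
\fp^\perp=\fd_K\oplus\fe,\qquad \fe=\fp^\perp\cap\fd_R .
\]
We show that the ideal $\fe$ is solvable. An element of $\bg$ which acts nilpotently on $W'$ lies in $\fp$, because $\bg$ preserves an inner product on $W'$. So $[\br,\br]\subset\fp$, and
\[
([\fe,\br]\,|\,\br)=(\fe\,|\,[\br,\br])=0 .
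\]
Since $\br$ is Lagrangian in $\fd_R$, we get $[\fe,\br]\subset\br$. Now $\br$ is a solvable ideal of the Lie algebra $\fe+\br$, so the elements of $[\fe,\br]$ act nilpotently on $W'$. Hence $[\fe,\br]\subset\fp$, and
\[
([\fe,\fe]\,|\,\br)=(\fe\,|\,[\fe,\br])=0 .
\]
Therefore $[\fe,\fe]\subset\br$, and $\fe$ is solvable. Since $\fd_K$ is perfect, it is the last term of the derived series of $\fp^\perp$. So $\fd_K$ is $Q$-invariant, as is $\fd_R=\fd_K^\perp$.

If $\fg$ is perfect, so is $\bg=\fk\oplus\br$. Then $\br=0$, and $\fd_R=0$.
\end{proof}

The theorem gives a moment map for $\fk$ with a classical target. Let $K$ be the compact simply connected group with Lie algebra $\fk$. It acts on $M$. Write $K=K_{\rm I}\times K_{\rm II}\times K_{\rm III}$ according to the three types. The group $Q$ preserves the corresponding summands of $\fd_K$. Indeed, the second is the sum of the noncompact simple ideals, the third is the sum of the compact simple ideals, and the first is orthogonal to both.

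For a lift $s$ at $m$, the Lagrangian subalgebra $s\fk\subset\fd_K$ depends only on $m$. Its three components are a Levi subalgebra of $\fk_{\rm I}\ltimes\fk_{\rm I}^*$, a maximal compact subalgebra of $\fk_{\rm II}^{\C}$, and the graph of an isometric automorphism of $\fk_{\rm III}$. We obtain a $K$-equivariant map
\[
M\longrightarrow\fk_{\rm I}^*\times K_{\rm II}^{\C}/K_{\rm II}\times\Aut(\fk_{\rm III}).
\]
If $M$ is connected, the last factor can be replaced by the connected component of one diagram automorphism $\tau$. On a connected finite covering $\tilde M$ of $M$, the map then lifts to an equivariant map
\begin{equation} \label{muK}
\mu_K:\tilde M\longrightarrow S_K=\fk_{\rm I}^*\times K_{\rm II}^{\C}/K_{\rm II}\times K_{\rm III}\tau .
\end{equation}
Here $K_{\rm III}\tau$ denotes $K_{\rm III}$ with the action by $\tau$-twisted conjugation. No covering is needed if $M$ is simply connected or if $K_{\rm III}$ is trivial.

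\section{Convexity}

The orbit space $S_K/K$ is a convex polyhedron $\fA$, the product of two Weyl chambers and a twisted alcove \cite[\S2.2]{M}. We shall prove that $\mu_K$ has the convexity property. When $\br\ne0$, the known theorems do not apply directly, because the second summand in Theorem \ref{split} may make the $2$-form on $M$ both non-closed and degenerate. We correct these defects locally.

\subsection{Preliminaries} \label{prelim}

We use three results from the literature.

The first is the description of hamiltonian spaces by $2$-forms. Let $\fd$ act transitively on a manifold $S$ with Lagrangian stabilizers. A {\it connection} is a form $\sigma\in\Omega^1(S,\fd)$ with isotropic image such that $\sigma(v)_S=v$. Connections exist, and they form an affine space over $\Omega^2(S)$. The $3$-form
\[
\eta_\sigma(u,v,w)=([\sigma u,\sigma v]\,|\,\sigma w)+\tfrac12\sum_{\rm cyclic}(d\sigma(u,v)\,|\,\sigma w)
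\]
is closed. If $\sigma$ is invariant under $x\in\fd$, then $\iota_{x_S}\eta_\sigma=d(x|\sigma)$. By the equivalence theorem of Bursztyn and Crainic \cite{BC} (see also \cite{BIS}), for each connection on $D/G$, a nondegenerate hamiltonian space carries a $2$-form $\omega$ with
\begin{equation} \label{twoform}
d\omega=-\mu^*\eta_\sigma,\qquad \iota_{x_M}\omega=\mu^*(x|\sigma),\qquad \ker\omega\cap\ker d\mu=0 .
\end{equation}

The second is local convexity \cite[Theorem 6.5]{Sj}, \cite[Theorems 2.2 and 5.1]{Kn}. Let a compact connected group act on a symplectic manifold with an ordinary moment map, and let $\psi$ be the induced map to the Weyl chamber. For each point $m$ there is a polyhedral cone $C_m$ with vertex $\psi(m)$, and there are arbitrarily small invariant open neighborhoods $U$ of the orbit of $m$, such that
\begin{equation} \label{local}
\psi:U\to C_m\ \text{ is open and has connected fibers.}
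\end{equation}

The third is the local-to-global principle of \cite{HNP}, in the form stated in \cite[\S1]{BOR}. Let $\psi$ be a proper continuous map from a connected, locally connected Hausdorff space to a finite-dimensional vector space. Suppose that each point $m$ has arbitrarily small open neighborhoods satisfying \eqref{local}. Then the image of $\psi$ is convex and locally polyhedral, and the fibers of $\psi$ are connected.

We also need the usual slices in $S_K$. The Lie algebra $\fd_K$ acts transitively on $S_K$, and the stabilizer $\fl_y$ of a point $y$ is a Lagrangian subalgebra isomorphic to $\fk$. It has a unique $\fl_y$-invariant isotropic complement $\fm_y$. These complements define an invariant connection $\sigma_K$.

Let $y$ be the standard representative of a point $a\in\fA$. Its stabilizer $K_y$ is connected, since $K$ is simply connected. For $\zeta\in\fk_y$, define $\hat\zeta\in\fm_y$ in the three cases by
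\[
\hat\zeta=\zeta\in\fk\cong\fk^*,\qquad \hat\zeta=i\zeta,\qquad \hat\zeta=(\zeta/2,-\zeta/2).
\]
Then $(x|\hat\zeta)$ is an invariant inner product on $\fk_y$. The points $\exp(\hat\zeta)y$, for $\zeta$ in a small ball, form a slice $\Sigma$ for the action of $K$. The orbit of such a point corresponds to $a+\zeta_+\in\fA$, where $\zeta_+$ is the conjugate of $\zeta$ in the Weyl chamber of $K_y$. For the twisted factor, see \cite[\S2.3]{M}.

\subsection{The convexity theorem}

\begin{theorem} \label{convex}
Let $M$ be a compact connected nondegenerate hamiltonian space of any group pair, and let $\mu_K$ be the map \eqref{muK}. Then the fibers of $\mu_K$ are connected, and $\mu_K(\tilde M)/K\subset\fA$ is a convex polytope.
\end{theorem}

\begin{proof}
We write $M$ for $\tilde M$. It suffices to verify \eqref{local} for the map $M/K\to\fA$ induced by $\mu_K$. The local-to-global principle then shows that its image is a convex polytope and that its fibers $\mu_K^{-1}(y)/K_y$ are connected. Since $K_y$ is connected, so is $\mu_K^{-1}(y)$.

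Fix $m\in M$, and assume that $y=\mu_K(m)$ is a standard representative. The Lie algebra $\bd$ acts transitively on $Q/G$. By Theorem \ref{split}, the stabilizer of a point $sG$ is $s\fk\oplus s\br$. So a neighborhood of $\mu(m)$ in $Q/G$ is the product of a $K_y$-invariant neighborhood of $y$ in $S_K$ and a ball $V$, on which $\fd_R$ acts transitively and $\fd_K$ acts trivially. Near the orbit $K_ym$ we can write $\mu=(\mu_K,\mu_R)$, where $\mu_R$ is $K_y$-invariant.

A connection on $D/G$ restricts on $Q/G$ to a form with values in $\fq$, which projects to a connection for $\bd$. The pull-backs in \eqref{twoform} depend only on this projection. By adding a $2$-form, we can arrange that near $\mu(m)$ it equals $\sigma_K+\sigma_R$, for some connection $\sigma_R$ on $V$. Write $\eta_{\sigma_R}=dB$ on $V$. Then, near $K_ym$,
\[
d\omega=-\mu_K^*\eta_{\sigma_K}-\mu_R^*dB,\qquad \iota_{x_M}\omega=\mu_K^*(x|\sigma_K)\quad(x\in\fk).
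\]

Let $I$ be the radial homotopy operator on $\Sigma$, in the coordinate $\zeta$, and set $\varpi=I\eta_{\sigma_K}$. Then $d\varpi=\eta_{\sigma_K}$ on $\Sigma$. The form $\sigma_K$ takes the value $-\hat\zeta$ on the velocity of the ray $\exp(t\hat\zeta)y$. Therefore, for $x\in\fk_y$,
\[
\iota_{x_\Sigma}\varpi=-I\,d(x|\sigma_K)=-(x|\sigma_K)-d(x|\hat\zeta).
\]
Let $Y$ be a small $K_y$-invariant neighborhood of $K_ym$ in the submanifold $\mu_K^{-1}(\Sigma)$. We regard $\zeta$ as a function on $Y$. The form
\[
\omega_Y=\omega|_Y+\mu_K^*\varpi+\mu_R^*B
\]
is closed, and $\iota_{x_Y}\omega_Y=-d(x|\hat\zeta)$ for $x\in\fk_y$. So $\omega_Y$ is invariant, with moment map $\zeta$, but it may be degenerate.

Let $N$ be the kernel of $\omega_Y$ at $m$. We claim that $d\mu_R$ is injective on $N$. For $v\in N$ we have $d\zeta(v)=0$, that is, $d\mu_K(v)=0$. If also $d\mu_R(v)=0$, then $d\mu(v)=0$. It follows that $\omega(v,\cdot\,)$ vanishes on $T_mY$, and by \eqref{twoform} it vanishes on the tangent space to the $K$-orbit. These two spaces span $T_mM$. Hence $v=0$ by \eqref{twoform}.

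We can thus choose $K_y$-invariant functions $q_1,\dots,q_l$ on $Y$, pulled back from $V$, whose differentials form a basis of $N^*$. On $Y\times\R^l$, with $K_y$ acting trivially on the coordinates $p_1,\dots,p_l$ of $\R^l$, consider the form
\[
\omega_Y+\sum_{i}dp_i\wedge dq_i .
\]
It is closed and invariant, with moment map $\zeta$. It is nondegenerate at $(m,0)$. Indeed, a vector $(v,\dot p)$ in its kernel satisfies $dq_i(v)=0$ and $\iota_v\omega_Y+\sum\dot p_i\,dq_i=0$. Restricting the last equation to $N$ gives $\dot p=0$. Then $v\in N$, and so $v=0$.

Hence \eqref{local} holds for $\zeta_+$ on arbitrarily small invariant neighborhoods of the orbit of $(m,0)$. Since $\zeta_+$ does not depend on the $p_i$, it also holds on their projections to $Y$. Finally, $Y/K_y$ is an open neighborhood of the class of $m$ in $M/K$, on which the map to $\fA$ is $a+\zeta_+$.
\end{proof}

\begin{remark}
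No such statement holds for the solvable part, even in the ordinary theory. For any function $f$ on a compact symplectic manifold, $(f,f^2)$ is the moment map of an action of $\R^2$.
\end{remark}

\section{Poisson actions}

Let $G$ be a connected Poisson Lie group, with Manin triple $(\fd,\fg,\fh)$, and let $D$ be simply connected with Lie algebra $\fd$. An action of $G$ on a Poisson manifold $(M,P)$ is Poisson if and only if $\cL_{x_M}P=-F(x)_M$ for all $x\in\fg$. On a simply connected symplectic manifold, a Poisson action has a moment map \cite{Lu}, but this map need not be equivariant. We obtain an equivariant one by passing to $M\times M$.

\subsection{Moment forms}

Let $(N,P)$ be a symplectic manifold, with $\omega$ defined by $\iota_{P^\sharp\alpha}\omega=\alpha$. Given a $1$-form $\theta$ with values in $\fh$, we set, for $x\in\fg$,
\[
\theta_x=(x|\theta),\qquad x_N=P^\sharp\theta_x,\qquad \ell_x=x+\theta(x_N).
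\]
At each point, the $\ell_x$ span a Lagrangian subspace $\fl\subset\fd$ transverse to $\fh$. The next lemma is a form of the results of \cite{Lu}, and we include the computation.

\begin{lemma} \label{MC}
The equation $\cL_{x_N}P=-F(x)_N$ holds for all $x$ if and only if $d\theta(u,v)=[\theta u,\theta v]$. In that case, $x\mapsto x_N$ is a Lie algebra homomorphism if and only if $\fl$ is parallel for $d-\ad_\theta$.
\end{lemma}

\begin{proof}
We have
\begin{gather*}
d\theta_x(u,v)=(\cL_{x_N}\omega)(u,v)=-(\cL_{x_N}P)(\iota_u\omega,\iota_v\omega),\\
F(x)_N(\iota_u\omega,\iota_v\omega)=(x\,|\,[\theta u,\theta v]),
\end{gather*}
which proves the first statement. By Cartan's formula,
\[
(d\ell_x\,|\,\ell_y)=d\iota_{x_N}\theta_y=\iota_{[x_N,y_N]}\omega+\iota_{y_N}d\theta_x-\iota_{x_N}d\theta_y .
\]
Using the equation for $d\theta$ and the isotropy of $\fh$, we find
\[
([\theta,\ell_x]\,|\,\ell_y)=(\theta\,|\,[\ell_x,\ell_y])=\theta_{[x,y]}+\iota_{y_N}d\theta_x-\iota_{x_N}d\theta_y .
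\]
The difference of these expressions is the contraction of $\omega$ with $[x_N,y_N]-[x,y]_N$. Since $\fl$ is Lagrangian, the second statement follows.
\end{proof}

\subsection{Poisson actions on closed symplectic manifolds}

\begin{theorem} \label{poisson}
Let a connected Poisson Lie group $G$ act by a Poisson action on a closed connected symplectic manifold $M$ with finite fundamental group. Then $G$ preserves a smooth positive density on $M$, and $[\fg_M,\fg_M]$ has a $G$-invariant inner product. In particular, every noncompact simple subalgebra of $\fg$ acts trivially.
\end{theorem}

\begin{proof}
We may replace $G$ and $M$ by their universal coverings. Define $\theta$ on $M$ by $\theta_x=\iota_{x_M}\omega$. By Lemma \ref{MC}, $\theta=df\,f^{-1}$ for a map $f$ from $M$ to the subgroup of $D$ with Lie algebra $\fh$, and the subspace $f(m)^{-1}\fl_m$ does not depend on $m$.

Let $N=M\times M$, with the bivector $P\oplus(-P)$, and let
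\[
s(m,m')=f(m)f(m')^{-1},\qquad \Theta=ds\,s^{-1}=\theta-\Ad_s\theta' ,
\]
where $\theta'$ is the form $\theta$ on the second factor. The vector fields defined by $\Theta$ are
\[
x_N=\big(x_M(m),\,x'_M(m')\big),\qquad x'=p^{\fh}(\Ad_s^{-1}x).
\]
The element $\Ad_s^{-1}\big(x+\theta(x_M)\big)$ lies in $\fl_{m'}$, and its $\fg$-component is $x'$. It therefore equals $x'+\theta'(x'_M)$. Consequently,
\begin{equation} \label{double}
\Ad_s^{-1}\big(x+\Theta(x_N)\big)=x'\in\fg .
\end{equation}
So the Lagrangian subspaces defined by $\Theta$ are the $\Ad_s\fg$, and these are parallel. By Lemma \ref{MC}, $x\mapsto x_N$ is an infinitesimal Poisson action. Since $N$ is compact, it integrates to an action of $G$.

Let $z\in N$ and $g_t=\exp(tx)$. By \eqref{double}, the curve $s(g_tz)^{-1}g_t\,s(z)$ has its right logarithmic derivative in $\fg$. Hence $g\,s(z)\in s(gz)G$ for all $g\in G$. For $y\in\Ad_s\fg$ we have $(y|\Theta)=(p^{\fh}y|\Theta)$, which gives \eqref{moment}. Thus $N$ is a compact nondegenerate hamiltonian space in the sense of Remark \ref{nonclosed}, and Theorems \ref{volume} and \ref{derived} apply to it.

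The first projection $N\to M$ is equivariant. It pushes the invariant density forward to $M$, and it exhibits $\fg_M$ as a quotient of $\fg_N$.
\end{proof}

\begin{example}
The hypothesis on the fundamental group cannot be dropped, in contrast with the case of symplectic actions. Let $G=SL_2(\R)\times SL_2(\R)$ act on the torus $M=\R P^1\times\R P^1$, and let $k_1,k_2$ generate the rotations of the two factors. The element $r=k_1\wedge k_2$ satisfies $[r,r]=0$, so $F(x)=-\ad_xr$ defines a Poisson Lie structure on $G$. The bivector $P=r_M$ is symplectic, and $\cL_{x_M}P=-F(x)_M$. This Poisson action is faithful on $\fg$ and preserves no volume.
\end{example}

\end{document}
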